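\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\ogw}{OGW}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Oh}{\widehat{\Omega}}
\newcommand{\gt}{\tilde\gamma}
\newcommand{\bt}{\tilde b}
\newcommand{\Ft}{\widetilde F}
\newcommand{\Nt}{\widetilde N}
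\newcommand{\ep}{\epsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}
\title{Open Gromov-Witten invariants beyond cohomology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solomon and Tukachinsky defined genus zero open Gromov-Witten invariants with boundary point constraints for a Lagrangian $L\subset X$ with the cohomology of a sphere, and under a partial vanishing hypothesis when $L$ is fixed by an anti-symplectic involution. We define invariants whenever $L$ is null-homologous and the image of $H^*(X;\R)\to H^*(L;\R)$ is half-dimensional, and also whenever this map is onto. This covers every orientable real Grassmannian. The boundary constraints may be arbitrary cohomology classes of $L$. There is a version with weaker hypotheses in the presence of an involution. The invariants satisfy the open Gromov-Witten axioms and extend those of Solomon and Tukachinsky.

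The construction rests on a classification of bounding pairs whose bulk term need not vanish on $L$. Our hypothesis is necessary as well as sufficient for this classification. We also prove that the original construction cannot be made unconditional. Point-like bounding chains do not exist on odd-dimensional real Grassmannians other than projective spaces, and on the real seven-torus there are two that give different invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}
A naive count of $J$-holomorphic disks with boundary on a Lagrangian $L\subset X$ depends on $J$, because disks bubble in codimension one. Solomon and Tukachinsky~\cite{ST2} corrected the count using the bounding chains of Fukaya-Oh-Ohta-Ono~\cite{FOOO}. They obtained invariants in every dimension, with interior constraints and boundary point constraints. Their main theorem says that a point-like bounding chain exists and is unique up to gauge equivalence. It assumes that $L$ has the real cohomology of a sphere. When $L$ is fixed by an anti-symplectic involution, this is needed only in certain degrees modulo $4$.

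One would like to drop the cohomological hypothesis altogether. We show that then both existence and uniqueness fail, and that the failure of uniqueness changes the numbers. However, a modified construction works far beyond spheres. Let $P\subset H^*(L;\R)$ be the image of the restriction map from $X$. We call $L$ \textbf{admissible} if one of the following holds:
\begin{enumerate}
\item[(A)] $[L]=0\in H_*(X;\R)$ and $\dim P=\frac12\dim H^*(L;\R)$;
\item[(B)] $P=H^*(L;\R)$.
\end{enumerate}
If $[L]=0$, then $P$ is isotropic for the Poincar\'e pairing, so (A) says that $P=P^\perp$. Condition (B) forces $[L]\neq0$. Every cohomology sphere satisfies (A) or (B).

We define invariants for all admissible $L$. Case (A) is the main one, since in case (B) the invariants with more than one boundary constraint vanish. For odd-dimensional real Grassmannians, we compute a non-zero invariant in a situation where no point-like bounding chain exists.

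\subsection{Statement of results}
\subsubsection{\texorpdfstring{$A_\infty$}{A-infinity} algebras}
Let $(X,\omega)$ be a closed connected symplectic manifold of dimension $2n>0$. Let $i:L\hookrightarrow X$ be a closed connected Lagrangian with a relative spin structure $\s$. Cohomology has real coefficients, and $A^*$ denotes differential forms. Let $\mu$ be the Maslov index, and let $\Pi=H_2(X,L;\Z)/S_L$, where $S_L$ is a subgroup on which $\omega$ and $\mu$ vanish.

We keep the standing assumptions of~\cite{ST2}. Thus $J$ ranges over a connected set $\J$ of tame almost complex structures for which the moduli spaces of stable disks and spheres, also in one-parameter families, are regular smooth orbifolds with corners on which evaluation at the zeroth marked point is a submersion. Real loci of flag varieties and their products qualify~\cite[Section 1.2]{ST1}. See Section~\ref{sssec:scope} for other targets.

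The Novikov ring $\Lambda$ consists of the sums $\sum a_jT^{\beta_j}$ with $a_j\in\R$, $\beta_j\in\Pi$ and $0\le\omega(\beta_j)\to\infty$. It is graded by $\deg T^\beta=\mu(\beta)$. A \textbf{coefficient ring} $R$ is a graded-commutative power series ring over $\Lambda$ in finitely many graded variables. It has a valuation $\nu$, for which $\nu(T^\beta)=\omega(\beta)$ and each variable has valuation $1$. For a graded vector space $M$, write $(\mI M)_k$ for the elements of the completed tensor product $M\otimes R$ of total degree $k$ and positive valuation. For $M=\R$ we write $\mI_k$.

A closed form $\gamma\in(\mI A^*(X))_2$ determines $A_\infty$ operations $\m_k^\gamma$ on $A^*(L)\otimes R$, a count $\m_{-1}^\gamma\in R$ of disks without boundary marked points, and a closed form $N(\gamma)\in A^*(X)\otimes R$ that counts spheres. These are recalled in Section~\ref{ssec:constr}.

\subsubsection{Bounding pairs and the potential}
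\begin{dfn}
A \textbf{pair} consists of a closed $\gamma\in(\mI A^*(X))_2$ and an element $b\in(\mI A^*(L))_1$. It is a \textbf{bounding pair} if its curvature
\[
F(\gamma,b):=\sum_{k\ge0}\m_k^\gamma(b^{\otimes k})
\]
vanishes.
\end{dfn}

Let $A^*(X,L)\subset A^*(X)$ be the complex of forms whose pull-back to $L$ is a constant function, and so is zero in positive degrees. The bounding pairs of~\cite{ST2} have $\gamma\in A^*(X,L)\otimes\R[t_0,\dots,t_M]$ and $F(\gamma,b)=c\cdot1$ with $c\in R$. We call these \textbf{weak bounding pairs}. Such a $b$ is a \textbf{point-like bounding chain} if $\int_Lb$ equals a variable $s$ of degree $1-n$.

A \textbf{splitting} $(U,Z)$ consists of the following choices.
\begin{itemize}
\item $U$ is a graded space of closed forms on $X$ that $i^*$ maps isomorphically onto $P$.
\item If $[L]=0$, then $Z$ is a smooth real $(n+1)$-chain in $X$ whose boundary is a fundamental cycle of $L$. Otherwise $Z=0$.
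\end{itemize}
Set $V=U$ if $[L]=0$, and $V=0$ otherwise. We always have $P\subset(i^*V)^\perp$, and
\begin{equation}\label{eq:adm}
L\text{ is admissible}\iff (i^*V)^\perp=P.
\end{equation}
With $\langle\xi,\eta\rangle=(-1)^{\deg\eta}\int_L\xi\wedge\eta$, the \textbf{potential} $\cS$ of a pair is given by
\[
\Oh(\gamma,b):=(-1)^n\Big(\sum_{k\ge0}\frac{\langle\m_k^\gamma(b^{\otimes k}),b\rangle}{k+1}+\m_{-1}^\gamma\Big),
\qquad
\cS(\gamma,b):=\Oh(\gamma,b)+\int_ZN(\gamma).
\]
For a closed form $\eta$ on $X$, define the \textbf{momentum} $p_\eta$ by
\[
\cS(\gamma+\ep\eta,b)=\cS(\gamma,b)+\ep\,p_\eta(\gamma,b),
\]
where $\ep$ is an auxiliary parameter of degree $2-\deg\eta$ and square zero. Gauge equivalence $\sim$ of bounding pairs, possibly for different $J$, is introduced in Definition~\ref{dfn:gauge}. The first theorem has no cohomological hypothesis.

\begin{thm}[Invariance of the potential and momenta]\label{thm:inv}
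For $J,J'\in\J$, every bounding pair for $J$ is gauge equivalent to one for $J'$. Gauge equivalent pairs have the same class $[\gamma]$. If $[L]=0$, they also have the same potential and the same momenta, and $p_\eta$ depends only on $[\eta]$.
\end{thm}

Let $\{\eta_a\}$ be a homogeneous basis of $V$. We obtain a map
\begin{gather*}
\varrho:\{\text{bounding pairs}\}/\!\sim\;\longrightarrow\;\big(\mI(H^*(X)/U)\big)_2\oplus\bigoplus_a\mI_{1-n+|\eta_a|},\\
\varrho([\gamma,b])=\big([\gamma]\bmod U,\;(p_{\eta_a}(\gamma,b))_a\big).
\end{gather*}

\begin{thm}[Classification of bounding pairs]\label{thm:class}
The map $\varrho$ is bijective for every coefficient ring if and only if $L$ is admissible.
\end{thm}

By a \textbf{real setting} we mean the following, as in~\cite[Theorem 3]{ST2}. An anti-symplectic involution $\phi$ fixes $L$ pointwise, $\s$ is a spin structure, $n\not\equiv1\pmod4$, and $S_L$ contains the image of $1+\phi_*$. The structure $J$ ranges over a connected set $\J_\phi\subset\J$ on which $\phi^*J=-J$. The variables of $R$ are a variable $s$ of degree $1-n$ and variables $y$ of even degree, and
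\[
\phi^*T^\beta=(-1)^{\mu(\beta)/2}T^\beta,\qquad\phi^*y=(-1)^{\deg y/2}y,\qquad\phi^*s=-s.
\]
An element $a$ is \textbf{real} if $\phi^*a=-a$. We take $U$ to consist of $\phi$-invariant forms, which is possible by averaging. Put
\[
\cE=\{j\in\Z\mid j\equiv0\text{ or }n+1\!\!\pmod4\},\qquad V_\phi=\bigoplus_{j\in\cE}V^j.
\]
We call $L$ \textbf{real admissible} if one of the following holds:
\begin{enumerate}
\item[(A$_\phi$)] $[L]=0$ and $\dim P^j+\dim P^{n-j}=\dim H^j(L)$ for all $j\in\cE$;
\item[(B$_\phi$)] $P^j=H^j(L)$ and $P^{n-j}=H^{n-j}(L)$ for all $j\in\cE$.
\end{enumerate}
Define $\varrho_\phi$ on classes of real bounding pairs by the formula for $\varrho$, with $V_\phi$ in place of $V$ and with the first summand of the target replaced by its real part.

\begin{thm}[Classification of bounding pairs -- real case]\label{thm:real}
If $L$ is real admissible, then $\varrho_\phi$ is bijective.
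\end{thm}

\subsubsection{Open Gromov-Witten invariants and axioms}
Assume that $L$ is admissible. The spaces of interior and boundary constraints are
\[
W=H^*(A^*(X,L))=\R\cdot1\oplus H^{>0}(X,L),\qquad B=H^*(L).
\]
Let $\pt\in H^n(L)$ be the class of integral $1$.

Everything below applies also when $L$ is real admissible, with the following changes. All pairs are real, $V$ is replaced by $V_\phi$, the space $W$ is replaced by the sum of the $(-1)^k$-eigenspaces of $\phi^*$ on $W^{2k}$, and $B$ is replaced by $H^n(L)+\bigoplus_jH^{4j+3}(L)$.

Let $\Gamma\in(\mI W)_2$ and $x\in(\mI B)_1$. A bounding pair has \textbf{type} $(\Gamma,x)$ if $[\gamma]=\Gamma+[u]$ in $H^*(X)\otimes R$ for some $u\in(\mI U)_2$, and
\begin{equation}\label{eq:type}
p_\eta(\gamma,b)=(-1)^n\int_L\eta\wedge x+\int_Z\eta\wedge\Gamma\qquad\text{for all }\eta\in V.
\end{equation}
The integrals do not depend on representatives, by Stokes' theorem. For such a pair, set
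\begin{equation}\label{eq:Psi}
\Psi(\Gamma,x):=\cS(\gamma,b)-(-1)^n\int_Lu\wedge x-\int_Zu\wedge\Gamma-\frac12\int_Z\Gamma\wedge\Gamma.
\end{equation}
Choose homogeneous bases $\Gamma_0=1,\Gamma_1,\dots,\Gamma_M$ of $W$ and $x_0=\pt,x_1,\dots,x_{M'}$ of $B$. Take $R=\Lambda[[s_a,t_j]]$ with $\deg s_a=1-|x_a|$, $\deg t_j=2-|\Gamma_j|$ and $s_0=s$, and put
\[
\Gamma=\sum t_j\Gamma_j,\qquad x=\sum s_ax_a.
\]
Let $R_c\subset R$ consist of the series that involve no $s_a$ and only classes $\beta$ in the image of $H_2(X;\Z)$. If $[L]\ne0$, we require $\gamma$ to have coefficients in $R_c$, and we delete from~\eqref{eq:Psi} the monomials in $R_c$. The result is the \textbf{superpotential} $\Psi\in R$.

\begin{thm}[The superpotential]\label{thm:Psi}
If $L$ is admissible or real admissible, pairs as above exist, and $\Psi$ is independent of the pair and of $J$. It depends on the splitting only through the image of $U$ in $H^*(X)$ and the class $[Z]\in H_{n+1}(X,L)$.
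\end{thm}

\begin{dfn}
The \textbf{open Gromov-Witten invariants} $\ogw_\beta:B^{\otimes k}\otimes W^{\otimes l}\to\R$ are the multilinear maps for which $\ogw_\beta(x_{a_1},\dots,x_{a_k};\Gamma_{j_1},\dots,\Gamma_{j_l})$ is the coefficient of $T^\beta$ in
\[
\partial_{t_{j_1}}\cdots\partial_{t_{j_l}}\partial_{s_{a_1}}\cdots\partial_{s_{a_k}}\Psi\big|_{s_a=t_j=0}.
\]
\end{dfn}
A change of bases is a linear change of variables, so it does not affect these maps.

\begin{thm}[Axioms of the $\ogw$ invariants]\label{thm:ax}
Let $y=(y_1,\dots,y_k)$ and $A=(A_1,\dots,A_l)$ be lists of homogeneous elements of $B$ and $W$.
\begin{enumerate}
\item (Degree) $\ogw_\beta(y;A)=0$ unless $n-3+\mu(\beta)+k+2l=\sum|y_a|+\sum|A_j|$.
\item (Symmetry) $\ogw_\beta$ is graded symmetric in the $A_j$, and in the $y_a$ with respect to the shifted degrees $|y_a|-1$.
\item (Unit) An invariant with some $A_j=1$ vanishes, except for $\ogw_0(y_1;1)=(-1)^n\int_Ly_1$.
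\item (Zero) There is no other non-zero invariant with $\beta=0$.
\item (Divisor) If $D\in W^2$ vanishes on $S_L$, then $\ogw_\beta(y;A,D)=\int_\beta D\cdot\ogw_\beta(y;A)$.
\item (Deformation invariance) The invariants are locally constant among symplectic forms that vanish on $L$ and on $S_L$ and, in a real setting, are reversed by $\phi$.
\item (Wall-crossing) If $[L]=0$ and $t_0=0$, then $\Psi(\Gamma,x)=\Psi(\Gamma-\delta x,0)$, where $\delta$ is the connecting map of $(X,L)$ with coefficients in $R$.
\end{enumerate}
\end{thm}

\begin{ex}\label{ex:Gr}
Let $L=\Gr_k(\R^m)\subset X=\Gr_k(\C^m)$ with $m$ even, which is the condition for orientability. Let $S$ be the tautological bundle of $L$. From $TL\oplus(S\otimes S)\simeq S^{\oplus m}$ one sees that $w_2(TL)$ is a multiple of $w_1(S)^2$. This class is the reduction of $c_1(S\otimes\C)$, which extends to $X$, so $L$ is relatively spin.

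The ring $P$ is generated by the Pontryagin classes of $S$. By~\cite{Ta,Sa}, we have $H^*(L)=P$ if $k$ is even. If $k$ is odd, $H^*(L)$ is the tensor product of $P$ with an exterior algebra on one generator of degree $m-1$. In that case $n$ is odd, so $[L]=0$. Hence $L$ satisfies (B) for $k$ even and (A) for $k$ odd.

The diagonal in $Y\times\overline Y$ satisfies (B). The product of an admissible Lagrangian with one satisfying (B) is again admissible, by the K\"unneth formula. For instance, $\R P^{2j+1}\times Y$ satisfies (A) for every complex flag variety $Y$.
\end{ex}

\subsubsection{Intuition and motivation}
A point-like bounding chain is a critical point of $\Oh$ subject to the constraint $\int_Lb=s$, and $c$ is the Lagrange multiplier. Both come from the single class $1\in H^0(X)$. Adding $c\cdot1$ to $\gamma$ cancels the curvature, and the derivative of $\Oh$ in this direction is $\pm\int_Lb$.

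We let every $\eta\in U$ play both roles. Adding a multiple of $\eta$ to $\gamma$ cancels an obstruction in $P$, and the momentum $p_\eta$ is a gauge invariant correction of $\pm\int_L\eta\wedge b$. When $[L]=0$, the obstructions lie in $P^\perp$. So does the ambiguity in $b$ that remains once the momenta are fixed, while an ambiguity in $P$ is a gauge transformation. Thus the whole problem is governed by $P^\perp/P$. Formula~\eqref{eq:Psi} is the Legendre transform of $\cS$ along $U$.

\subsubsection{Comparison with point-like bounding chains}
The superpotential $\Omega$ of~\cite{ST2} is the value of $\Oh$ on a weak bounding pair with $[\gamma]=\Gamma$ and $\int_Lb=s$, with the monomials in $R_c$ deleted. It is defined there if $H^j(L)\simeq H^j(S^n)$ for all $j$ or, in a real setting, for all $j\equiv0,3,n,n+1\pmod4$.

\begin{thm}[Comparison with the Solomon-Tukachinsky invariants]\label{thm:comp}
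Under these hypotheses, $L$ is admissible or real admissible, respectively. For every splitting, $\Psi(\Gamma,s\cdot\pt)-\Omega\in R_c$.
\end{thm}

So the two sets of invariants agree whenever there is a boundary point constraint or $\beta$ does not come from $H_2(X;\Z)$. In the remaining case the invariants of~\cite{ST2} are zero by definition. The last two theorems show what happens to point-like bounding chains without the hypotheses above. In both we take $S_L=\ker\mu$.

\begin{thm}[Non-existence]\label{thm:Gr}
Let $L=\Gr_k(\R^m)$ with $k,m-k\ge3$ odd, and let $\beta_1\in\Pi$ have Maslov index $m$. Fix a unit vector $v_0\in\R^m$. Let $r\in H^{m-1}(L)$ be the pull-back of the generator of $H^{m-1}(S^{m-1};\Z)$ under the map that sends a plane $Y$ to the reflection of $v_0$ in $Y$. Then
\[
\ogw_{\beta_1}(\pt,r)=\pm2,
\]
and $L$ has no point-like bounding chain.
\end{thm}

\begin{thm}[Non-uniqueness]\label{thm:torus}
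Let $L=(\R P^1)^7\subset(\C P^1)^7$, with factors of equal area and any spin structure. For $\gamma=0$ there are two real point-like bounding chains for which $\partial_s^3\Omega|_{s=0}$ equals $\pm2\,T^\beta$ and $\pm8\,T^\beta$, respectively, where $\mu(\beta)=14$.
\end{thm}

Seven is the first dimension $n\equiv3\pmod4$ in which the real hypothesis of~\cite{ST2} is not automatic.

\subsection{Context}
\subsubsection{Earlier constructions}
Invariants with boundary constraints originate in Welschinger's work in dimensions $2$ and $3$~\cite{W1,W2}. The use of bounding chains for disk counting is due to Joyce~\cite{Jo} and Fukaya~\cite{Fu}. Chen~\cite{Ch} gave a geometric version of the construction of~\cite{ST2}. Kosloff and Solomon~\cite{KS} allow any number of point constraints in even dimensions. They too assume that $L$ is a cohomology sphere, or a real analog of this. Hirschi and Hugtenburg~\cite{HH} remove the regularity assumptions, taking a weak bounding pair as given.

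The closest precedent is the paper of Tukachinsky~\cite{Tu}, which pursues a direction announced in~\cite{ST2}. She classifies so-called separated bounding pairs and defines invariants for null-homologous $L$ under a surjectivity assumption on $i^*$, which is relaxed in the real case. Since $P\subset P^\perp$ when $[L]=0$, surjectivity in all degrees $0<j<n$ forces such an $L$ to be a cohomology sphere. Conditions (A) and (A$_\phi$) hold as soon as $i^*$ is onto in one degree from each relevant complementary pair.

\subsubsection{Sources of the method}
Two ingredients go back to~\cite[Section 3.8]{FOOO}: obstructions in $P$ can be cancelled by bulk deformation, and the push-forward of an obstruction to $X$ is controlled by spheres. The correction $\int_ZN$ is the one used in~\cite{Jo,Fu,ST3}. For point constraints, the wall-crossing axiom is a theorem of~\cite{ST3}. A disk potential appears as a generating function of a Lagrangian variety in~\cite{AENV}. The Clifford algebra in the proof of Theorem~\ref{thm:torus} was found by Cho~\cite{Cho}. The new step here is to use the momenta as coordinates on the space of bounding pairs.

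\subsubsection{Scope}\label{sssec:scope}
Theorems~\ref{thm:inv}--\ref{thm:comp} use only Gromov compactness, the formal properties in Section~\ref{sec:ainf}, and~\eqref{eq:conj} in the real case. They therefore hold in any virtual framework that provides these. Operators with the properties of~\cite{ST1} are constructed for arbitrary closed $(X,L)$ in~\cite{HH}. We do not revisit those foundations.

The converse in Theorem~\ref{thm:class} concerns the map $\varrho$, and does not exclude invariants of another kind. When $[L]\ne0$, this map records no momenta, and in dimension $3$ Welschinger~\cite{W3} treats some such Lagrangians that are not admissible.

For even $n$, we allow at most one point constraint, as in~\cite{ST2}. If $L$ satisfies (B), one can pass to $L\times\R P^1\subset X\times\C P^1$, which satisfies (A) and has no such restriction. We do not compare the resulting invariants with those of~\cite{KS}.

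\subsection{Outline}
Section~\ref{sec:ainf} recalls the operators and derives the identities we need from one transport formula. Section~\ref{sec:class} proves Theorems~\ref{thm:inv} and~\ref{thm:class}, and Section~\ref{sec:real} proves Theorem~\ref{thm:real}. Section~\ref{sec:super} proves Theorems~\ref{thm:Psi}--\ref{thm:torus}.

\subsection{General notation}
The interval $I=[0,1]$ has coordinate $\tau$, and $j_0,j_1$ are the inclusions of the ends of a cylinder. Pull-backs to cylinders are left implicit, as is $i^*$ under an integral. We write $|\alpha|$ for form degree and $\deg\alpha$ for total degree. For $\lambda\in R$ we have $\int\lambda\alpha=\lambda\int\alpha$ and $d(\lambda\alpha)=(-1)^{\deg\lambda}\lambda\,d\alpha$.

The notation $a=O(E)$ means $\nu(a)\ge E$. An \textbf{infinitesimal} $\ep$ of a given degree is a new odd variable or a product of two new odd variables. Thus $\ep^2=0$, and the enlarged ring is again a coefficient ring.

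\section{\texorpdfstring{$A_\infty$}{A-infinity} structures}\label{sec:ainf}
\subsection{Construction}\label{ssec:constr}
We follow~\cite{ST1} and~\cite[Section 2]{ST2}. Let $\M_{k+1,l}(\beta)$ be the moduli space of stable disks of class $\beta$ with $k+1$ cyclically ordered boundary marked points and $l$ interior marked points. Denote its evaluation maps by $evb_j$ and $evi_j$. For forms $\alpha_j$ on $L$ and $\gamma_j$ on $X$, set
\begin{align*}
\q_{k,l}^\beta(\alpha_1,\dots,\alpha_k;\gamma_1,\dots,\gamma_l)&=(-1)^{1+\sum_jj(\deg\alpha_j+1)}(evb_0)_*\Big(\bigwedge_{j=1}^levi_j^*\gamma_j\wedge\bigwedge_{j=1}^kevb_j^*\alpha_j\Big),\\
\q_{-1,l}^\beta(\gamma_1,\dots,\gamma_l)&=\int_{\M_{0,l}(\beta)}\bigwedge_{j=1}^levi_j^*\gamma_j.
\end{align*}
For $\hat\beta\in H_2(X;\Z)$, the moduli space of stable spheres with $l+1$ marked points gives
\[
\q_{\emptyset,l}^{\hat\beta}(\gamma_1,\dots,\gamma_l)=(-1)^{w_\s(\hat\beta)}(ev_0)_*\bigwedge_{j=1}^lev_j^*\gamma_j,
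\]
where $w_\s\in H^2(X;\Z/2)$ is the background class of $\s$. In the unstable cases the operators are zero, except that $\q_{1,0}^0=d$. For $k\ge-1$, put
\[
\m_k^\gamma=\sum_{\beta,l}\frac{T^\beta}{l!}\q_{k,l}^\beta(\,\cdot\,;\gamma^{\otimes l}),\qquad
N(\gamma)=\sum_{\hat\beta,l}\frac{T^{\hat\beta}}{l!}\q_{\emptyset,l}^{\hat\beta}(\gamma^{\otimes l}),
\]
where $T^{\hat\beta}$ refers to the image of $\hat\beta$ in $\Pi$.

The structure equations for the $\q$ operators are proved in~\cite{ST1} for arbitrary interior inputs on $X$, with no vanishing condition on $L$. They extend to coefficients in $R$ because, up to any given valuation, $\gamma$ is obtained from a finite sum $\sum t_j\gamma_j$ by substituting monomials for the $t_j$.

\subsection{Properties}
Write $F=\sum_\beta T^\beta F^\beta=F^0+F^+$ according to the class of the curves involved, and similarly for $\m_k^\gamma$, $N$, $\cS$ and $p_\eta$. For disks, the following is contained in~\cite[Sections 2 and 3]{ST1}; see also~\cite[Section 2.3]{ST2}. For spheres, it consists of the usual zero, fundamental class and divisor properties, which follow by integrating over the fibers of the forgetful map.

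\begin{prop}\label{prop:props}
The $\q$ operators are multilinear, and graded symmetric in the interior inputs. The degrees of $F$, $N$ and $\cS$ are $2$, $4$ and $3-n$.
\begin{enumerate}
\item\label{it:ainf} The operations $\m_k^\gamma$, $k\ge0$, satisfy the $A_\infty$ relations, are cyclic for $\langle\,,\rangle$, and have $1$ as a strict unit.
\item\label{it:zero} The only non-zero operations of class $0$ are $\m_0^{\gamma,0}=-i^*\gamma$, $\m_1^{\gamma,0}=d$, and $\m_2^{\gamma,0}(\alpha,\alpha')=(-1)^{\deg\alpha}\alpha\wedge\alpha'$. Also $N^0=\frac12\gamma\wedge\gamma$.
\item\label{it:fund} For $c\in\mI_2$, replacing $\gamma$ with $\gamma+c\cdot1$ does not change $F^+$ or $\cS^+$.
\item\label{it:div} Let $\alpha\in A^2(X,L)$ be closed and vanish on $S_L$, and let $t$ be a variable of degree $0$. Replacing $\gamma$ with $\gamma+t\alpha$ multiplies $F^\beta$ and $\cS^\beta$ by $\exp(t\int_\beta\alpha)$ for $\beta\neq0$.
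\end{enumerate}
\end{prop}

Since $b\wedge b=0$, part~\eqref{it:zero} gives
\begin{equation}\label{eq:zero}
\begin{gathered}
F^0=db-i^*\gamma,\qquad\cS^0=(-1)^n\int_L\big(\gamma-\tfrac12db\big)\wedge b+\frac12\int_Z\gamma\wedge\gamma,\\
p_\eta^0=(-1)^n\int_L\eta\wedge b+\int_Z\eta\wedge\gamma.
\end{gathered}
\end{equation}
The $A_\infty$ relations and cyclic symmetry give, respectively,
\begin{gather}
\sum_{k,k'\ge0}\m^\gamma_{k+k'+1}(b^{\otimes k},F,b^{\otimes k'})=0,\label{eq:bianchi}\\
\cS(\gamma,b+\ep y)-\cS(\gamma,b)=\Oh(\gamma,b+\ep y)-\Oh(\gamma,b)=(-1)^n\langle F,\ep y\rangle.\label{eq:var}
\end{gather}
Here $\ep$ is an infinitesimal and $\deg\ep y=1$. For closed $\eta$, define $F_\eta$ and $N_\eta$ by
\[
F(\gamma+\ep\eta,b)=F+\ep F_\eta,\qquad N(\gamma+\ep\eta)=N+\ep N_\eta.
\]
Like $p_\eta$, they are left $R$-linear in $\eta$. The form $N_\eta$ is closed, $F_\eta^0=-i^*\eta$, and $N_\eta^0=\eta\wedge\gamma$.

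\subsection{Pseudoisotopies}
Let $\{J_\tau\}$ be a path in $\J$. The family moduli spaces define operators on forms on $I\times X$ and $I\times L$ by the same formulas~\cite[Section 4]{ST1}. We mark these operators with a tilde; the one with $k=-1$ takes values in forms on $I$. They satisfy the $A_\infty$ relations and Proposition~\ref{prop:props}\eqref{it:zero}, and they are $A^*(I)$-linear in the interior inputs. They restrict at each $\tau$ to the operators of $J_\tau$, and for a constant path they commute with pull-back to the cylinder. A pair $(\gt,\bt)$ on the cylinder thus has a curvature $\Ft$ and a closed form $\Nt$.

\begin{dfn}\label{dfn:gauge}
\textbf{Gauge equivalence} is the equivalence relation on bounding pairs generated by $j_0^*(\gt,\bt)\sim j_1^*(\gt,\bt)$, where $(\gt,\bt)$ is a pair on the cylinder with $\Ft=0$ for some path $\{J_\tau\}$.
\end{dfn}

The next proposition is the computation in the proof of~\cite[Theorem 1]{ST2}, stopped before the Maurer-Cartan equation is used.

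\begin{prop}[Transport formula]\label{prop:transport}
For any pair $(\gt,\bt)$ on the cylinder, with ends $(\gamma_0,b_0)$ and $(\gamma_1,b_1)$,
\[
\Oh(\gamma_1,b_1)-\Oh(\gamma_0,b_0)=\frac12\int_{I\times L}\Ft\wedge\Ft-\int_{I\times L}\Nt.
\]
\end{prop}
\begin{proof}
Let $\pr:I\times L\to I$ be the projection, let $\lla\xi,\eta\rra=(-1)^{\deg\eta}\pr_*(\xi\wedge\eta)$, and let $f_k=\tilde\m_k^{\gt}(\bt^{\otimes k})$. By~\cite[Proposition 4.20]{ST1},
\[
d\lla f_k,\bt\rra=-\sum_{k_1+k_2=k+1}k_1\lla f_{k_1},f_{k_2}\rra,\qquad
d\tilde\m^{\gt}_{-1}=-\tfrac12\lla f_0,f_0\rra+\pr_*i^*\Nt.
\]
These identities are formal consequences of the structure equations and the cyclic symmetry of the $\tilde\q$ operators, so they hold for every closed $\gt$. Let
\[
\Theta=\sum_{k\ge0}\frac1{k+1}\lla f_k,\bt\rra+\tilde\m_{-1}^{\gt}.
\]
Symmetrizing in $k_1,k_2$ gives $d\Theta=\pr_*(i^*\Nt-\frac12\Ft\wedge\Ft)$. Since $\deg\Theta=3-n$, we have $\Theta(1)-\Theta(0)=(-1)^{n+1}\int_Id\Theta$. At each end, $\Theta$ equals $(-1)^n\Oh$.
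\end{proof}

\begin{cor}\label{cor:transport}
Suppose $[L]=0$. Let $\tilde\eta$ be a closed form on $I\times X$ with ends $\eta_0,\eta_1$. Then
\begin{align}
\cS(\gamma_1,b_1)-\cS(\gamma_0,b_0)&=\frac12\int_{I\times L}\Ft\wedge\Ft,\label{eq:trS}\\
p_{\eta_1}(\gamma_1,b_1)-p_{\eta_0}(\gamma_0,b_0)&=\int_{I\times L}\Ft_{\tilde\eta}\wedge\Ft.\label{eq:trp}
\end{align}
\end{cor}
\begin{proof}
Stokes' theorem on $I\times Z$ gives $\int_ZN(\gamma_1)-\int_ZN(\gamma_0)=\int_{I\times L}\Nt$, which proves~\eqref{eq:trS}. For~\eqref{eq:trp}, apply~\eqref{eq:trS} to $(\gt+\ep\tilde\eta,\bt)$ and take the coefficient of $\ep$.
\end{proof}

\begin{cor}\label{cor:ward}
For every pair $(\gamma,b)$ and every closed $\eta$,
\[
\int_LF_\eta\wedge F=\int_LN_\eta.
\]
If $[L]=0$, both sides vanish.
\end{cor}
\begin{proof}
Take the constant path, $\bt=b$, and $\gt=\gamma+d\tau\wedge\ep\eta$ with $\deg\ep\eta=1$. Both ends equal $(\gamma,b)$. By $A^*(I)$-linearity, $\Ft=F+d\tau\wedge\ep F_\eta$ and $\Nt=N+d\tau\wedge\ep N_\eta$. Proposition~\ref{prop:transport} now gives the identity. The last claim holds because $N_\eta$ is closed on $X$.
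\end{proof}

\section{Classification of bounding pairs}\label{sec:class}
\subsection{Obstruction chains}
Fix $J$, or a path $\{J_\tau\}$. By Gromov compactness, there is $\hbar>0$ such that every non-constant holomorphic disk or sphere has energy at least $\hbar$. Given $E>0$ and $a=O(E)$, let $\lfloor a\rfloor$ be the finite sum of the terms of $a$ of valuation less than $E+\hbar$.

\begin{lm}\label{lm:obs}
Let $(\gamma,b)$ be a pair and let $E>0$.
\begin{enumerate}
\item\label{it:change} Adding a pair $(v,y)=O(E)$ to $(\gamma,b)$ changes $F$ by $dy-i^*v+O(E+\hbar)$. For $\eta\in V$, it changes $p_\eta$ by $(-1)^n\int_L\eta\wedge y+\int_Z\eta\wedge v+O(E+\hbar)$.
\item\label{it:closed} If $F=O(E)$, then $\lfloor F\rfloor$ is closed.
\item\label{it:perp} In that case, the class of $\lfloor F\rfloor$ lies in $(i^*V)^\perp\otimes R$.
\end{enumerate}
The statements about curvature in~\eqref{it:change} and~\eqref{it:closed} hold on the cylinder as well.
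\end{lm}
\begin{proof}
Every term of $F^+$ and $p_\eta^+$ is multilinear in copies of $\gamma$ and $b$, and carries a factor $T^\beta$ with $\omega(\beta)\ge\hbar$. So~\eqref{it:change} follows from~\eqref{eq:zero}.

The terms of class $0$ in~\eqref{eq:bianchi} are $dF-b\wedge F+F\wedge b=dF$. The other terms are $O(E+\hbar)$. This proves~\eqref{it:closed}.

For~\eqref{it:perp}, we may assume $[L]=0$. For $\eta\in V$ we have $F_\eta=-i^*\eta+O(\hbar)$, so Corollary~\ref{cor:ward} gives $\int_L\eta\wedge F=O(E+\hbar)$.
\end{proof}

\begin{lm}\label{lm:cyl}
Let $o=\alpha_\tau+d\tau\wedge\kappa_\tau$ be a closed form on $I\times L$ with $\alpha_0=0$, where $\alpha_\tau$ and $\kappa_\tau$ are forms on $L$. Put $y_\tau=\int_0^\tau\kappa_{\tau'}\,d\tau'$, integrating in the parameter. Then $o=d(y_\tau)$ on $I\times L$, and $j_1^*o=dy_1$.
\end{lm}
\begin{proof}
The equation $do=0$ implies $\partial_\tau\alpha_\tau=d_L\kappa_\tau$. Integrating gives $\alpha_\tau=d_Ly_\tau$.
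\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Choose a path from $J$ to $J'$, and start with $(\gt,\bt)=(\gamma,b)$. Suppose $\Ft=O(E)$, as holds initially for small $E>0$. Then $o=\lfloor\Ft\rfloor$ is closed and $j_0^*o=0$. Subtract from $\bt$ the form $y_\tau$ of Lemma~\ref{lm:cyl}. This preserves $j_0^*\bt$ and gives $\Ft=O(E+\hbar)$. The process converges to a gauge equivalence from $(\gamma,b)$ to a bounding pair for $J'$.

The class $[\gamma]$ is invariant because $\gt$ is closed. The remaining claims follow from Corollary~\ref{cor:transport} with $\Ft=0$ and $\tilde\eta=\eta+d(\tau\chi)$, where $\chi$ is any form on $X$ of degree $|\eta|-1$.
\end{proof}

\subsection{Existence of bounding pairs}
\begin{prop}\label{prop:exist}
Suppose $L$ is admissible, and fix $J$. Given a pair $(\gamma_0,b_0)$ and elements $\pi_a\in\mI_{1-n+|\eta_a|}$, there is a bounding pair $(\gamma_0+u,b_0+b')$ with $u\in(\mI U)_2$ and $p_{\eta_a}=\pi_a$ for all $a$.
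\end{prop}
\begin{proof}
We improve the pair step by step. Call $F$ and the differences $p_{\eta_a}-\pi_a$ the errors. Suppose they are all $O(E)$, as holds initially for small $E>0$. By Lemma~\ref{lm:obs} and~\eqref{eq:adm}, the form $\lfloor F\rfloor$ is closed and its class lies in $P\otimes R$. So
\[
\lfloor F\rfloor=i^*v-d\zeta,\qquad v\in(\mI U)_2,\quad\zeta\in(\mI A^*(L))_1,
\]
where $v$ and $\zeta$ involve only monomials of $\lfloor F\rfloor$. Add $(v,\zeta)$ to the pair. Now $F=O(E+\hbar)$, and the other errors are still $O(E)$.

The classes $[i^*\eta_a]$ are linearly independent. By Poincar\'e duality, there is a closed $y\in(\mI A^*(L))_1$ such that
\[
(-1)^n\int_L\eta_a\wedge y=\lfloor\pi_a-p_{\eta_a}\rfloor\qquad\text{for all }a,
\]
and $y$ involves only monomials of the right-hand sides. Add $(0,y)$ to the pair. By Lemma~\ref{lm:obs}\eqref{it:change}, all errors are now $O(E+\hbar)$. The corrections were $O(E)$, so the process converges.
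\end{proof}

\begin{rem}\label{rem:monomials}
Each correction lies in $(U\oplus A^*(L))\otimes R$ and involves only monomials that occur in the errors at the time it is made.
\end{rem}

\subsection{Gauge equivalence of bounding pairs}
\begin{prop}\label{prop:unique}
Suppose $L$ is admissible. Let $(\gamma,b)$ and $(\gamma',b')$ be bounding pairs for $J$ and $J'$ with the same image under $\varrho$. Then $[\gamma]=[\gamma']$. Moreover, for any $\xi\in(\mI A^*(X))_1$ with $d\xi=\gamma'-\gamma$, the pairs are joined by a gauge equivalence with
\[
\gt=\gamma+d(\tau\xi)+d\tau\wedge v,\qquad v\in(\mI U)_1.
\]
\end{prop}
\begin{proof}
By assumption, $\gamma'-w-\gamma=d\xi$ for a unique $w\in(\mI U)_2$ and some $\xi\in(\mI A^*(X))_1$. Fix any such $\xi$ and a path from $J$ to $J'$. Start with
\[
\gt=\gamma+d(\tau\xi),\qquad\bt=(1-\tau)b+\tau b'.
\]
The ends of this pair are $(\gamma,b)$ and $(\gamma'-w,b')$, and we will not change them. Suppose $\Ft=O(E)$ and $w=O(E)$, as holds for small $E>0$. We improve both estimates by $\hbar$.

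The form $o=\lfloor\Ft\rfloor$ is closed and $j_0^*o=0$. Let $y_\tau$ be as in Lemma~\ref{lm:cyl}. By Lemma~\ref{lm:obs}\eqref{it:change},
\[
j_1^*\Ft=F(\gamma'-w,b')=i^*w+O(E+\hbar).
\]
Hence $i^*\lfloor w\rfloor=j_1^*o=dy_1$. Since $U\to H^*(L)$ is injective, $\lfloor w\rfloor=0$. So $w=O(E+\hbar)$ and $y_1$ is closed.

Let $\eta\in V$. The two given pairs have the same momentum $p_\eta$, and $w=O(E+\hbar)$. So the left-hand side of~\eqref{eq:trp} with $\tilde\eta=\eta$ is $O(E+\hbar)$. The right-hand side is $-\int_{I\times L}\eta\wedge o+O(E+\hbar)$. Therefore
\[
\int_L\eta\wedge y_1=\pm\int_{I\times L}\eta\wedge o=0.
\]
By~\eqref{eq:adm}, we can write $y_1=i^*v+d\chi$, where $v\in(\mI U)_1$, and $v,\chi$ involve only monomials of $o$. Set
\[
\zeta=\tau y_1-y_\tau+d\tau\wedge\chi.
\]
Then $j_0^*\zeta=j_1^*\zeta=0$ and $d\zeta=d\tau\wedge i^*v-o$. Add $(d\tau\wedge v,\zeta)$ to $(\gt,\bt)$. By Lemma~\ref{lm:obs}\eqref{it:change}, the new curvature is $\Ft-o+O(E+\hbar)=O(E+\hbar)$.

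Iterating, we find that $w=0$ and that the pairs converge to one with $\Ft=0$.
\end{proof}

\subsection{Necessity of the hypothesis}
\begin{prop}\label{prop:nec}
Suppose $L$ is not admissible and there is a bounding pair $(\gamma,b)$ over $\Lambda$. Then $\varrho$ is not injective for some coefficient ring.
\end{prop}
\begin{proof}
For homogeneous $v\in U\otimes\Lambda$ and $y\in A^*(L)\otimes\Lambda$ with $\deg v=\deg y+1$, let $\ep$ be an infinitesimal of degree $1-\deg y$, and write
\begin{align*}
F(\gamma+\ep v,b+\ep y)&=\ep\,D(v,y),\\
p_\eta(\gamma+\ep v,b+\ep y)&=p_\eta(\gamma,b)+\ep\,G(v,y)(\eta),\qquad\eta\in V.
\end{align*}
The ring $\Lambda$ is evenly graded because $L$ is oriented, so $D$ and $G$ are $\Lambda$-linear. Let $K=U\oplus A^*(L)\oplus V^\vee$, and define on $K\otimes\Lambda$ the operator
\[
\partial(v,y,\pi)=(0,D(v,y),G(v,y)).
\]
Shift the gradings of the first and third summands so that $\partial$ has degree $1$.

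We claim that $\partial^2=0$. Let $z=D(v,y)$. Equation~\eqref{eq:bianchi} for the pair $(\gamma+\ep v,b+\ep y)$ gives $D(0,z)=0$. Corollary~\ref{cor:ward} for the same pair gives $\int_LF_\eta(\gamma,b)\wedge z=0$ for $\eta\in V$. Equation~\eqref{eq:var} at the pair $(\gamma+\ep'\eta,b)$, with $\ep'$ another infinitesimal, shows that this integral is $\pm G(0,z)(\eta)$. This proves the claim.

We have $\partial=\partial_0+O(\hbar)$, where by~\eqref{eq:zero}
\[
\partial_0(v,y,\pi)=\Big(0,\;\pm dy-i^*v,\;\eta\mapsto\pm\int_L\eta\wedge y\pm\int_Z\eta\wedge v\Big),
\]
with signs depending only on degrees. A cycle of $(K,\partial_0)$ has $v=0$, $dy=0$ and $[y]\in(i^*V)^\perp$. Every $(0,0,\pi)$ is a boundary, by Poincar\'e duality. So the cohomology of $(K,\partial_0)$ is
\[
\mathcal H=(i^*V)^\perp/P,
\]
and we may choose representatives of the form $(0,y,0)$. By~\eqref{eq:adm}, $\mathcal H\ne0$.

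The homological perturbation lemma~\cite{Cr} applies, since $\partial-\partial_0$ raises valuation by $\hbar$. It gives a differential $\partial'$ on $\mathcal H\otimes\Lambda$ and a graded chain map $\iota:\mathcal H\otimes\Lambda\to K\otimes\Lambda$. Modulo the ideal $\Lambda^+$ of elements of positive valuation, $\iota$ is the inclusion of the representatives.

There is a homogeneous $\partial'$-cycle $h$ that is non-zero modulo $\Lambda^+$. Indeed, take a homogeneous $0\ne h'\in\mathcal H$. If $\partial'h'=0$, let $h=h'$. Otherwise let $h=T^{-\beta}\partial'h'$, where $T^\beta$ is a monomial of least valuation in $\partial'h'$.

Write $\iota(h)=(v,y,\pi)$. Then $D(v,y)=0$ and $G(v,y)=0$. So $(\gamma+\ep v,b+\ep y)$ is a bounding pair with the same image under $\varrho$ as $(\gamma,b)$. Modulo $\Lambda^+$ these two pairs are $(0,\ep\bar y)$ and $(0,0)$, where $[\bar y]\notin P\otimes\Lambda/\Lambda^+$.

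Modulo $\Lambda^+$, the equation $F=0$ reads $db=i^*\gamma$, also on the cylinder. So a bounding pair defines a cohomology class of the mapping cone of $i^*$, and this class is gauge invariant by homotopy invariance. By the long exact sequence of the cone, the class of $(0,\ep\bar y)$ is non-zero. Hence the two pairs are not gauge equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $L$ is admissible, apply Propositions~\ref{prop:exist} and~\ref{prop:unique}. Otherwise, either there is no bounding pair over $\Lambda$, and $\varrho$ is not onto, or Proposition~\ref{prop:nec} applies.
\end{proof}

\section{Real bounding pairs}\label{sec:real}
\subsection{Preliminaries}
Consider a real setting. For real $\gamma$,
\begin{equation}\label{eq:conj}
\phi^*\m_k^\gamma(\alpha_1,\dots,\alpha_k)=(-1)^{1+k+\sum_{j<j'}(\deg\alpha_j+1)(\deg\alpha_{j'}+1)}\m_k^\gamma(\phi^*\alpha_k,\dots,\phi^*\alpha_1),
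\end{equation}
and the same holds on the cylinder for paths in $\J_\phi$. These are~\cite[Propositions 4.5 and 4.13]{ST2}. They are deduced from the sign of conjugation on the $\q$ operators~\cite[Corollary 4.4]{ST2}, which holds for arbitrary forms on $X$. That formula keeps the order of the interior inputs, so it extends by linearity to coefficients in $R$. It follows from~\eqref{eq:conj} that real pairs have real curvature.

Every monomial $\lambda\in R$ satisfies $\phi^*\lambda=\pm\lambda$, and $\lambda$ is real exactly when $2-\deg\lambda\in\cE$~\cite[Lemma 4.8]{ST2}. The involution acts trivially on $U$ and on forms on $L$ or $I\times L$. So an element of one of these spaces, with coefficients in $R$, is real exactly when all its monomials are.

\subsection{The classification}
\begin{proof}[Proof of Theorem~\ref{thm:real}]
Note that $n-\cE=\cE-1$. Real admissibility says that $(i^*V)^\perp$ and $P$ agree in the degrees $\cE\cup(\cE-1)$. We check that the proofs of Propositions~\ref{prop:exist} and~\ref{prop:unique} preserve reality and use~\eqref{eq:adm} only in these degrees.

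For existence, start from a real pair. Since $F$ is real of degree $2$, the forms in $\lfloor F\rfloor$ have degrees in $\cE$. For $\eta_a\in V_\phi$, the error $p_{\eta_a}-\pi_a$ has degree $1-n+|\eta_a|$. It is real because $n+1-|\eta_a|\in\cE$. By Remark~\ref{rem:monomials}, all corrections are real.

For uniqueness, $w$ is real because $[w]=[\gamma'-\gamma]$. Take $\xi$ real, by averaging, and take the path in $\J_\phi$. Then $o$ is real, so the forms in $y_1$ have degrees in $\cE-1=n-\cE$. They pair trivially with $V_\phi$ by the equality of momenta, and with the rest of $V$ for degree reasons. Hence their classes lie in $P$. The corrections involve only monomials of $o$, so they are real.
\end{proof}

In the next section, references to Propositions~\ref{prop:exist} and~\ref{prop:unique} include these real versions.

\section{Superpotential}\label{sec:super}
\subsection{Invariance}
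Assume that $L$ is admissible or real admissible. Choose closed representatives of the $\Gamma_j$ in $A^*(X,L)$ and of the $x_a$ in $A^*(L)$, and denote them by the same letters. In a real setting, choose them so that $\Gamma$ is real.

\begin{lm}\label{lm:Rc}
Suppose $[L]\ne0$. If $(\gamma_0+u,b)$ is a bounding pair, $u\in(\mI U)_2$, and $\gamma_0$ has coefficients in $R_c$, then so does $u$.
\end{lm}
\begin{proof}
By Corollary~\ref{cor:ward}, $\int_LN_\eta=0$ for all $\eta\in U$. That is,
\[
\int_L\eta\wedge u=-\int_L\eta\wedge\gamma_0-\int_LN_\eta^+(\gamma_0+u).
\]
If $u$ has coefficients in $R_c$ up to $O(E)$, then the right-hand side lies in $R_c$ up to $O(E+\hbar)$. By (B) and Poincar\'e duality, the left-hand sides determine each coefficient of $u$. In a real setting, the forms in $u$ have degrees in $\cE$, and (B$_\phi$) suffices. Now use induction, starting from $E=0$.
\end{proof}

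\begin{proof}[Proof of Theorem~\ref{thm:Psi}]
Proposition~\ref{prop:exist} gives a bounding pair $(\Gamma+u,b)$ of type $(\Gamma,x)$. If $[L]\ne0$, its bulk term has coefficients in $R_c$ by Lemma~\ref{lm:Rc}. Let $(\gamma,b)$ and $(\gamma',b')$ be two choices of pair, for $J$ and $J'$. By Proposition~\ref{prop:unique}, they are gauge equivalent and have the same $u$. If $[L]=0$, they have the same potential by Theorem~\ref{thm:inv}, and so give the same $\Psi$.

Suppose $[L]\ne0$. Choose $\xi$ in Proposition~\ref{prop:unique} with coefficients in $R_c$, and put $\gt_0=\gamma+d(\tau\xi)$. Proposition~\ref{prop:transport} gives
\[
\Oh(\gamma,b)-\Oh(\gamma',b')=\int_{I\times L}\Nt(\gt_0)+\int_{I\times L}d\tau\wedge\Nt_v(\gt_0).
\]
The first term lies in $R_c$. The form $\Nt_v(\gt_0)$ is closed, so its integral over $\{\tau\}\times L$ does not depend on $\tau$. At $\tau=0$ it vanishes by Corollary~\ref{cor:ward}. Thus the second term is zero, and again $\Psi$ is unchanged.

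Finally, \eqref{eq:type} and~\eqref{eq:Psi} involve $\eta$ and $u$ only through their cohomology classes, and $Z$ only through integrals of closed forms.
\end{proof}

\begin{rem}
In case (A), the choice of $U$ loses no information. Differentiate~\eqref{eq:Psi} using~\eqref{eq:var} and $F=0$. The derivatives of $u$ cancel by~\eqref{eq:type}, leaving
\[
\partial_{s_a}\Psi=\pm\int_Lu\wedge x_a,\qquad\partial_{t_j}\Psi=p_{\Gamma_j}-\int_Z\Gamma_j\wedge\gamma.
\]
Every bounding pair has some type. So $\Psi$ determines the set of all triples $([\gamma],p,\cS)$, which does not involve $U$. Conversely, this set determines $\Psi$ for every $U$. Changing $Z$ by a cycle changes $\cS$ by a generating function of closed Gromov-Witten invariants.
\end{rem}

\begin{rem}
If $[L]\neq0$, the type condition does not involve $x$. So $\Psi$ is affine in $x$, and the invariants with more than one boundary constraint vanish. For point-like bounding chains, this vanishing is proved in~\cite{ST3}.
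\end{rem}

\subsection{Axioms of OGW}
Let $\Pi^J\subset\Pi$ be the monoid generated by the classes of $J$-holomorphic disks and spheres. Let $\mathfrak a\subset R$ consist of the series all of whose exponents $\beta$ lie in $\Pi^J\setminus\{0\}$.

\begin{lm}\label{lm:standard}
Let $\Gamma'$ be obtained from $\Gamma$ by setting $t_0$, and possibly other variables, to zero. There is a bounding pair $(\Gamma'+u,x+b')$ of type $(\Gamma',x)$ such that $u$ and $b'$ have coefficients in $\mathfrak a$ and do not involve those variables. For any bounding pair of this form and type, the right-hand side of~\eqref{eq:Psi} equals
\begin{equation}\label{eq:standard}
(-1)^n\int_L\big(u-\tfrac12db'\big)\wedge b'+\frac12\int_Zu\wedge u+\cS^+(\Gamma'+u,x+b').
\end{equation}
\end{lm}
\begin{proof}
We have $i^*\Gamma'=0$ and $dx=0$. By~\eqref{eq:zero}, the errors of a pair $(\Gamma'+u,x+b')$ are
\begin{equation}\label{eq:errors}
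db'-i^*u+F^+,\qquad(-1)^n\int_L\eta\wedge b'+\int_Z\eta\wedge u+p_\eta^+\quad(\eta\in V).
\end{equation}
They have coefficients in $\mathfrak a$ whenever $u$ and $b'$ do. So the first claim follows from Proposition~\ref{prop:exist}, started at $(\Gamma',x)$, and Remark~\ref{rem:monomials}. The second follows by substituting~\eqref{eq:zero} into~\eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ax}]
If $[L]\ne0$, the pairs used below have bulk terms with coefficients in $R_c$, by Lemma~\ref{lm:Rc}.

(1) and (2) hold because $\Psi$ is homogeneous of degree $3-n$ and $R$ is graded-commutative.

(3) Let $\Gamma'=\Gamma-t_0\cdot1$, and take the pair of Lemma~\ref{lm:standard}. Forms in $U$ have degree at most $n$, so their integrals over $Z$ vanish. Hence the same pair has type $(\Gamma,x)$, with $u-t_0$ in place of $u$. Substituting in~\eqref{eq:Psi}, the terms $t_0\int_Z\Gamma'$ cancel, and
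\[
\Psi=\Psi|_{t_0=0}+(-1)^nt_0\int_Lx.
\]

(4) By~\eqref{eq:standard}, $\Psi|_{t_0=0}\in\mathfrak a$.

(5) We may assume $D=\Gamma_1$. Let $\sigma$ be the continuous automorphism of $R$ that fixes the variables and sends $T^\beta$ to $\exp(t_1\int_\beta D)\,T^\beta$. It commutes with $\phi^*$ and with the deletion of monomials in $R_c$. Take the pair of Lemma~\ref{lm:standard} for $\Gamma'=\Gamma|_{t_0=t_1=0}$, and replace it with
\[
(\Gamma'+t_1\Gamma_1+\sigma u,\;x+\sigma b').
\]
By Proposition~\ref{prop:props}\eqref{it:div}, this applies $\sigma$ to $F^+$, $p_\eta^+$ and $\cS^+$, and hence to~\eqref{eq:errors} and~\eqref{eq:standard}. So the new pair is a bounding pair of type $(\Gamma'+t_1\Gamma_1,x)$, and $\Psi|_{t_0=0}=\sigma(\Psi|_{t_0=t_1=0})$. Together with (3), this is the divisor axiom.

(6) A nearby form $\omega'$ still tames $J$. By Gromov compactness, both $\omega$ and $\omega'$ are positive on $\Pi^J\setminus\{0\}$ and have finite sublevel sets there. So the ring of all formal series with exponents in $\Pi^J$ is a closed subring of $R$ for either form, with the same topology. The pair of Lemma~\ref{lm:standard} is defined over this ring. Neither~\eqref{eq:errors} nor~\eqref{eq:standard} involves the symplectic form, so this pair computes both superpotentials.

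(7) Let $\xi\in(\mI A^*(X))_1$ satisfy $i^*\xi=x$, so that $\delta x=[d\xi]$. Stokes' theorem gives $\int_Z\eta\wedge d\xi=(-1)^{n+1}\int_L\eta\wedge x$ for closed $\eta$. Therefore a pair of type $(\Gamma,x)$ also has type $(\Gamma-\delta x,0)$, with the same $u$, and the terms of~\eqref{eq:Psi} linear in $u$ agree. The same formula gives $\int_Z\Gamma\wedge d\xi=\int_Zd\xi\wedge d\xi=0$, since $\Gamma$ and $d\xi$ vanish on $L$. So the last terms of~\eqref{eq:Psi} agree too. In a real setting with $n$ even, $\delta x$ has a component of odd form degree. This is harmless, because~\eqref{eq:type} and~\eqref{eq:Psi} make sense for any real class in $H^*(X,L)\otimes R$.
\end{proof}

\subsection{Comparison with the Solomon-Tukachinsky invariants}
\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Only the degrees $0$ and $n$ need to be checked for admissibility. We always have $P^0=H^0(L)$, while $P^n=H^n(L)$ if $[L]\ne0$ and $P^n=0$ otherwise. So $L$ is admissible or real admissible. If $[L]=0$, then $V$, or $V_\phi$ in the real case, equals $\R\cdot1$.

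Let $(\Gamma,b)$ be a weak bounding pair with $F=c\cdot1$ and $\int_Lb=s$, as constructed in~\cite{ST2}. By~\eqref{eq:zero} and Proposition~\ref{prop:props}\eqref{it:fund}, $(\Gamma+c\cdot1,b)$ is a bounding pair with $u=c\cdot1$, and
\[
p_1=(-1)^ns+\int_Z\Gamma,\qquad\cS(\Gamma+c\cdot1,b)=\cS(\Gamma,b)+c\,p_1.
\]
So it has type $(\Gamma,s\cdot\pt)$. If $[L]\ne0$, then $c\in R_c$ by Lemma~\ref{lm:Rc}. The proof of Theorem~\ref{thm:Psi} applies with $s_a=0$ for $a>0$, so this pair computes $\Psi(\Gamma,s\cdot\pt)$. The right-hand side of~\eqref{eq:Psi} becomes
\[
\Oh(\Gamma,b)+\int_ZN^+(\Gamma),
\]
and the last term lies in $R_c$.
\end{proof}

\begin{rem}
For even $n$, the exceptional value in the unit axiom is printed as $-1$ in~\cite{ST2}. Our sign is the one obtained when the degree in the pairing $\langle\,,\rangle$ is the total degree.
\end{rem}

\subsection{Real Grassmannians}
\begin{proof}[Proof of Theorem~\ref{thm:Gr}]
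Here $\omega$ is a positive multiple of $\mu$ and $\Pi=\Z\beta_1$, so $\Lambda=\R[[T]]$ with $T=T^{\beta_1}$. By~\eqref{eq:standard}, $\Psi(0,x)\equiv\cS^+(0,x)$ modulo $T^2$. Represent $\pt$ and $r$ by closed forms. By cyclic symmetry, for any $J\in\J$,
\begin{equation}\label{eq:two}
\ogw_{\beta_1}(\pt,r)=\pm\langle\q_{1,0}^{\beta_1}(\pt),r\rangle=\pm\langle\q_{1,0}^{\beta_1}(r),\pt\rangle.
\end{equation}
The form $\q_{1,0}^{\beta_1}(r)=\pm(evb_0)_*evb_1^*r$ has degree $0$, and it is closed by the $A_\infty$ relations. So it suffices to integrate $evb_1^*r$ over the fiber of $evb_0$ at one plane $Y_0$. We take $Y_0\ni v_0$ and the standard $J$.

A disk of class $\beta_1$ doubles to a real line of the Grassmannian, so these disks correspond to oriented real lines. The oriented real lines through $Y_0$ are
\[
Y_\theta=(Y_0\cap e^\perp)\oplus\R(\cos\theta\,e+\sin\theta\,f),\qquad0\le\theta\le\pi,
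\]
for unit vectors $e\in Y_0$ and $f\in Y_0^\perp$. Hence the interior of the fiber is the connected manifold
\[
\big(S^{k-1}\times S^{m-k-1}\times(0,\pi)\big)\big/\big((e,f,\theta)\sim(-e,-f,\theta)\big),
\]
on which $evb_1=Y_\theta$. The reflection of $v_0$ in $Y_\theta$ is
\[
h(e,f,\theta)=v_0-2(v_0\cdot v)\,v,\qquad v=-\sin\theta\,e+\cos\theta\,f.
\]
A generic value of $h$ determines $v$ up to sign. So it has exactly two preimages, exchanged by $(e,f,\theta)\mapsto(e,-f,\pi-\theta)$. This involution preserves $h$, and it preserves orientation because $m-k$ is odd. Thus the integral is $\pm2$.

Suppose $b$ is a point-like bounding chain. Set all $t_j=0$, so that $\gamma=0$, and write $b=\sum s^jT^db_{j,d}$. Then $b_{0,0}=0$, and $b_{1,0}$ represents $\pt$. The coefficient of $sT$ in $F(0,b)$ is
\[
db_{1,1}+\q_{1,0}^{\beta_1}(b_{1,0}).
\]
This form has degree $n+1-m=(k-1)(m-k-1)>0$, so it must vanish. Then $\q_{1,0}^{\beta_1}(b_{1,0})$ is exact, which contradicts~\eqref{eq:two}.
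\end{proof}

\subsection{The seven-torus}
Let $L=(\R P^1)^7$ and $\gamma=0$, with the standard $J$. Then $\Lambda=\R[[T]]$ with $\deg T=2$ and $\phi^*T=-T$. Let $e_j$ be an invariant $1$-form of period $1$ on the $j$th circle. The rotation torus acts on all the moduli spaces, so the operations $\m_k$ preserve the space
\[
\mathcal A=\textstyle\bigwedge^*(e_1,\dots,e_7)\otimes\R[T]
\]
of invariant forms. For degree reasons, $\m_0=c_0\cdot1$ with $c_0\in\R T$. Hence $\m_0$ drops out of the $A_\infty$ relations. Define a product on $\mathcal A$ by $aa'=(-1)^{\deg a}\m_2(a,a')$. The next lemma is the computation of Cho~\cite{Cho} in the present model.

\begin{lm}\label{lm:cliff}
We have $\m_1=0$ on $\mathcal A$, and $\mathcal A$ is the Clifford algebra with relations
\[
e_j^2=\varepsilon_jT,\qquad e_je_{j'}=-e_{j'}e_j\quad(j\ne j'),
\]
for some signs $\varepsilon_j$. Moreover, $\phi^*(aa')=(-1)^{\deg a\deg a'}(\phi^*a')(\phi^*a)$.
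\end{lm}
\begin{proof}
The disks of Maslov index $2$ through a point are the two hemispheres in each factor. Denote their signs by $n_j^\pm$. Let $e=\sum a_je_j$ with $a_j\in\R$. For degree reasons, only these disks contribute to $\m_k(e^{\otimes k})$. Integrating over the simplex of boundary marked points gives
\[
\m_k(e^{\otimes k})=\pm\frac T{k!}\sum_j\big(n_j^++(-1)^kn_j^-\big)a_j^k,\qquad k=1,2.
\]
By~\eqref{eq:conj}, $\m_1(e)$ is fixed by $\phi^*$. So it vanishes, and $n_j^+=n_j^-$. The case $k=2$ now gives the relations.

Modulo $T$, the product is the wedge product. So iterated products of distinct $e_j$, in increasing order, form a basis of $\mathcal A$ over $\R[T]$. Since $\m_1$ is a derivation, it vanishes. The $A_\infty$ relations then make the product associative. The last claim is~\eqref{eq:conj} with $k=2$.
\end{proof}

\begin{lm}\label{lm:extend}
Let $w\in\mathcal A$ have degree $7$. Suppose $\phi^*w=w$, $\int_Lw=1$, and $w^2$ is a non-zero real number times $T^7$. Then there is a real point-like bounding chain with $\partial_s^3\Omega|_{s=0}=-2w^2$.
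\end{lm}
\begin{proof}
Start with the real chain $b=sw$. Suppose that $b\equiv sw\pmod{s^2}$ is real and that
\[
F(0,b)\equiv c_0-s^2w^2+s^ko\pmod{s^{k+1}},\qquad o\in\mathcal A,
\]
as holds initially with $k=3$. Multiples of $1$ drop out of~\eqref{eq:bianchi}, and $\m_1=0$. So the coefficient of $s^{k+1}$ in~\eqref{eq:bianchi} gives $wo=ow$. Set
\[
y=\frac{wo}{2w^2}\in\mathcal A[T^{-1}].
\]
This element is homogeneous of degree $1+6(k-1)\ge7$, so it involves no negative power of $T$. Since $s^ko$ is real, Lemma~\ref{lm:cliff} gives $\phi^*(wo)=(-1)^{k+1}wo$. Also $\phi^*(w^2)=-w^2$. So $s^{k-1}y$ is real.

Adding $s^{k-1}y$ to $b$ changes the curvature by $-s^k(wy+yw)=-s^ko$ modulo $s^{k+1}$. In the limit we obtain a real $b$ with $F(0,b)=c_0-s^2w^2$.

The series $\int_Lb$ is homogeneous and congruent to $s$ modulo $s^2$. Substitute its inverse series for $s$. This substitution commutes with $\phi^*$, which acts on $\R[[T,s]]$ by $(-1)^{\deg/2}$. We get a real point-like bounding chain with $c\equiv c_0-s^2w^2\pmod{s^3}$. By~\eqref{eq:var}, $\partial_s\Omega=\partial_s\Oh=c$.
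\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Among seven signs there are three disjoint pairs of equal ones. So we may assume that $\varepsilon_1=\varepsilon_2$, $\varepsilon_3=\varepsilon_4$ and $\varepsilon_5=\varepsilon_6$. Let $z=e_1\cdots e_7$. Changing the sign of $e_7$ if necessary, we have $\int_Lz=1$. The element $z$ commutes with all of $\mathcal A$, and $z^2=\pm T^7$. In $\mathcal A[T^{-1}]$, the elements
\[
f=T^{-2}e_1e_2e_3e_4,\qquad g=T^{-2}e_1e_2e_5e_6
\]
commute and square to $1$. Therefore $(1+f+g-fg)^2=4$. Put
\[
z'=z(1+f+g-fg)=z+T^2(\pm e_1e_2\pm e_3e_4\pm e_5e_6)e_7.
\]
Then $(z')^2=4z^2$. A product of three generators has no component of form degree $7$, so $\int_Lz'=1$. By Lemma~\ref{lm:cliff}, products of distinct generators are fixed by $\phi^*$, and hence so are $z$ and $z'$. Lemma~\ref{lm:extend} with $w=z$ and with $w=z'$ gives the values $-2z^2$ and $-8z^2$.
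\end{proof}

\begin{thebibliography}{99}

\bibitem{AENV} M. Aganagic, T. Ekholm, L. Ng, and C. Vafa, \emph{Topological strings, D-model, and knot contact homology}, Adv. Theor. Math. Phys. \textbf{18} (2014).

\bibitem{Ch} X. Chen, \emph{A geometric depiction of Solomon-Tukachinsky's construction of open GW-invariants}, Peking Math. J. \textbf{5} (2022), 279--348.

\bibitem{Cho} C.-H. Cho, \emph{Products of Floer cohomology of torus fibers in toric Fano manifolds}, Comm. Math. Phys. \textbf{260} (2005).

\bibitem{Cr} M. Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem{Fu} K. Fukaya, \emph{Counting pseudo-holomorphic discs in Calabi-Yau 3-folds}, Tohoku Math. J. \textbf{63} (2011).

\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Studies in Advanced Mathematics, vol. 46, 2009.

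\bibitem{HH} A. Hirschi and K. Hugtenburg, \emph{Open Gromov-Witten invariants in genus zero and Lagrangian cobordisms}, arXiv:2605.27122.

\bibitem{Jo} D. Joyce, \emph{Kuranishi homology and Kuranishi cohomology}, arXiv:0707.3572.

\bibitem{KS} E. Kosloff and J. P. Solomon, \emph{Point-like non-commutative families of bounding cochains}, arXiv:2511.21682.

\bibitem{Sa} R. Sadykov, \emph{Elementary calculation of the cohomology rings of real Grassmann manifolds}, Pacific J. Math. \textbf{289} (2017).

\bibitem{ST1} J. P. Solomon and S. B. Tukachinsky, \emph{Differential forms, Fukaya $A_\infty$ algebras, and Gromov-Witten axioms}, J. Symplectic Geom. \textbf{20} (2022), 927--994; arXiv:1608.01304.

\bibitem{ST2} J. P. Solomon and S. B. Tukachinsky, \emph{Point-like bounding chains in open Gromov-Witten theory}, Geom. Funct. Anal. \textbf{31} (2021); arXiv:1608.02495.

\bibitem{ST3} J. P. Solomon and S. B. Tukachinsky, \emph{Relative quantum cohomology}, J. Eur. Math. Soc. \textbf{26} (2024), 3497--3573.

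\bibitem{Ta} M. Takeuchi, \emph{On Pontrjagin classes of compact symmetric spaces}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{9} (1962).

\bibitem{Tu} S. B. Tukachinsky, \emph{Open Gromov-Witten theory for cohomologically incompressible Lagrangians}, arXiv:2311.18511.

\bibitem{W1} J.-Y. Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005).

\bibitem{W2} J.-Y. Welschinger, \emph{Spinor states of real rational curves in real algebraic convex 3-manifolds and enumerative invariants}, Duke Math. J. \textbf{127} (2005).

\bibitem{W3} J.-Y. Welschinger, \emph{Open Gromov-Witten invariants in dimension six}, Math. Ann. \textbf{356} (2013).

\end{thebibliography}

\end{document}
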